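# Separating automata: A superpolynomial lower bound for parity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A separating automaton for parity games accepts the paths of graphs whose cycles are all even, and rejects the paths of graphs whose cycles are all odd. Efficiently constructible deterministic safety separators of polynomial size would solve parity games in polynomial time. The known quasi-polynomial lower bound does not exclude them, because it assumes a stronger form of separation. We show that they do not exist: for games with $n$ vertices, $n^{\Omega(\log n/\log\log n)}$ states are necessary. The bound extends to deterministic parity automata with up to $n^{1-\varepsilon}$ priorities and to history-deterministic Büchi and coBüchi automata. All these results follow from one theorem about layered automata.

## 1 Introduction

Parity games underlie model checking for the modal $\mu$-calculus and reactive synthesis. Calude, Jain, Khoussainov, Li and Stephan solved them in quasi-polynomial time [5]. Bojańczyk and Czerwiński then isolated the automata-theoretic content of that algorithm [4]. It suffices to have a deterministic safety (or reachability) automaton that reads a play and *separates* the plays allowed by a positional winning strategy of Eve from those allowed by one of Adam. The product of the game with this automaton can be solved in linear time.

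The size of the smallest separator therefore determines how far this method can go. Czerwiński, Daviaud, Fijalkow, Jurdziński, Lazić and Parys proved a quasi-polynomial lower bound for *strong* separators, which must reject every word violating the parity condition [8]. The reduction needs less. A separator may behave arbitrarily on words that no positional winning strategy produces. Whether separators in this original, weak sense can have polynomial size is stated as an open problem by Kozachinskiy and Vyalyi [12].

There is a second way in which the method might escape the known bound. The separator could use a parity condition with few priorities, and it need only be history deterministic. Such automata can be exponentially smaller than deterministic ones [13].

In this work we give a negative answer to the open problem. We also rule out the second possibility for a large class of automata, the *layered automata* of Casares, Löding and Walukiewicz [6]. These are nested deterministic transition systems, where acceptance is decided by the deepest layer in which a word eventually survives.

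### Contributions

Our main result is the following.

**Theorem 1.1.** *Fix $0<\varepsilon<1$. For every $n$, priorities in $\{1,\dots,n\}$ can be assigned to $n$ vertices so that every consistent layered separator with at most $n^{1-\varepsilon}$ layers has $n^{\Omega(\log n/\log\log n)}$ leaves.*

The automaton sees the name of each vertex and may depend on the assignment of priorities. Theorem 5.1 gives an explicit bound.

**Deterministic separators.** The bound applies to safety and reachability automata, which settles the question above. It matches the $n^{O(\log n)}$ upper bound up to a factor $O(\log\log n)$ in the exponent. It also applies to deterministic parity automata with $n^{1-\varepsilon}$ priorities. With $n$ priorities, a single state suffices.

**History-deterministic separators.** The bound applies to history-deterministic Büchi and coBüchi automata (Corollary 5.2). For coBüchi automata, determinisation would lose the bound entirely, and the layered structure is what preserves it.

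**Building the product on the fly.** A deterministic separator of size at most $n^{\log n}$ visits superpolynomially many states on the paths of a single graph (Theorem 5.1). So it does not help to construct only the reachable part of the product.

**Technique.** We build an even graph and an odd graph together, and follow one path in each. Two words can be exchanged if they survive down to the same layer and end in the same state there. If such exchanges can go on forever, the automaton misclassifies a path (Section 3). If they cannot, the automaton must be remembering a priority. A random construction forces this to happen at $\Omega(\log n/\log\log n)$ nested levels at once (Section 4).

### Related work

The reduction of parity games to safety games goes back to Bernet, Janin and Walukiewicz [3]. For $d\ge 2\log n$ priorities, the succinct progress measures of Jurdziński and Lazić give separators of size $n^{\log(d/\log n)+O(1)}$ [11, 8]. Lehtinen's algorithm uses an automaton with logarithmically many priorities [14, 15].

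The closest results are [8] and [12]. The lower bound of [8], revisited in [7], extracts a universal tree from a strong separator. It holds for nondeterministic automata, and therefore cannot extend as it stands to weak separation (Remark 2.2). Kozachinskiy and Vyalyi treat weak separators, also by cutting and pasting even and odd paths. They obtain an exponential bound for automata that must reach their verdict within a number of steps not much larger than $n$. We know of no earlier superpolynomial bound without such a restriction.

From [6] we take the model, its semantics, and the idea of a *central sequence*, a word that loops in one layer while killing the runs in the next. Lemma 3.3 adapts that idea to two words at once. Our nested loops resemble the games of large Strahler number in [14, 9]. The union bound over all states is in the style of Adleman [2].

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$, and logarithms are in base 2. We use min-parity conditions throughout.

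**Graphs and separation.** Fix a set $V$ of $n$ vertices and priorities $\pi\colon V\to[d]$. A *graph* is a set of directed edges on $V$, and its paths are words over $V$. A cycle is *even* or *odd* according to its least priority. A graph is *even* if all its cycles are even, and *odd* if all its cycles are odd.

A language $L\subseteq V^\omega$ *separates* for $\pi$ if it contains every infinite path of every even graph, and no infinite path of any odd graph. A *separator* is an automaton recognising such a language. The usual separators read priorities, or pairs of a vertex and a priority, and work for all $\pi$. Fixing $\pi$ turns them into separators in our sense with no more states.

The next observation shows that no weaker requirement makes the reduction correct.

**Proposition 2.1.** *A language $L$ separates for $\pi$ if and only if, in every game on $(V,\pi)$, the winner for the parity condition also wins when Eve's objective is replaced by $L$.*

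*Proof.* The winner of a parity game has a positional winning strategy [10]. The edges that can occur in plays of this strategy form an even graph if the winner is Eve, and an odd graph otherwise. This gives one direction.

Conversely, take an infinite path of an even graph. Keep only its edges, join every vertex off the path to the first vertex of the path, and give all vertices to Adam. Eve wins this parity game, so the path is in $L$. The odd case is dual. ∎

**Remark 2.2.** Nondeterministic safety separators with $O(n^2d)$ states exist. Among the first $n+1$ letters, guess two occurrences of one vertex, check that the cycle between them is even, and move to an accepting sink. Such automata cannot be composed with games, but they show that a lower bound must use some form of determinism.

**Layered automata.** We recall the definitions of [6]. A *layered automaton* $\mathcal A$ with $k$ layers consists of finite deterministic transition systems $\mathcal T_1,\dots,\mathcal T_k$ and transition-preserving maps $\mu_x\colon\mathcal T_{x+1}\to\mathcal T_x$. The system $\mathcal T_1$ is complete, and all its states are reachable from an initial state $q_{\rm init}$. The other systems may be partial.

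We call the states of all layers *nodes*. They form a forest in which $\mu_x$ gives the parent. We write $\ell(p)$ for the layer of $p$. We write $p\preceq r$ if $p$ is an ancestor of $r$ or equal to it, and then say that $r$ is *below* $p$. Every node has a leaf below it, and every leaf has at most $k$ ancestors, itself included.

Let $p$ be a node in layer $x$, and let $w$ be an infinite word that has a run from $p$ in $\mathcal T_x$. Suppose that there is no factorisation $w=uw'$ such that $w'$ has a run in $\mathcal T_{x+1}$ from a child of the node reached on $u$. Then $p$ *strongly accepts* $w$ if $x$ is even, and *strongly rejects* $w$ if $x$ is odd. The automaton is *consistent* if no word is strongly accepted and strongly rejected by two nodes of the same tree.

A consistent layered automaton represents a history-deterministic alternating parity automaton, with the leaves as states and priorities in $[k]$. We need only the following properties of its semantics.

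**Fact 2.3** ([6, Sections 3.2–3.4]). *In a consistent layered automaton $\mathcal A$, each node $p$ has a language $L_p$, depending only on the root of its tree, such that:*

1. *$L(\mathcal A)=L_{q_{\rm init}}$;*
2. *if $p\xrightarrow{a}p'$ in $\mathcal T_1$, then $L_{p'}=a^{-1}L_p$;*
3. *words strongly accepted by $p$ are in $L_p$, and words strongly rejected by $p$ are not.*

**Example 2.4** ([6, Section 3.2]). Take a deterministic parity automaton with $N$ states and priorities in $[k]$ on its transitions. Let $\mathcal T_x$ be a copy of it restricted to transitions of priority at least $x$. This gives an equivalent consistent layered automaton with $k$ layers and $N$ leaves, in which every tree is a single branch. Deterministic safety and reachability automata have $k=2$.

## 3 Splicing words in layered automata

Throughout Sections 3 and 4, $\mathcal A$ is a consistent layered automaton with $k$ layers and $N$ leaves. In this section we identify when two words can be exchanged, and show what happens if this can be repeated forever.

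### 3.1 The action of words on nodes

Let $p$ be a node and $u$ a finite word. Among the ancestors of $p$, including $p$ itself, take the deepest one from which $u$ has a run in its own layer. It exists because $\mathcal T_1$ is complete. We write $p\cdot u$ for the node where this run ends.

In Example 2.4, for a leaf $p$ and a non-empty word $u$, the node $p\cdot u$ records the state reached and the least priority seen.

**Lemma 3.1.** *For nodes $p\preceq r$ and finite words $u,v$:*

1. *$(p\cdot u)\cdot v=p\cdot(uv)$;*
2. *$p\cdot u\preceq r\cdot u$ and $\ell(p\cdot u)=\min\{\ell(p),\ell(r\cdot u)\}$;*
3. *$L_{p\cdot u}=u^{-1}L_p$.*

*Proof.* The maps $\mu_x$ preserve runs. So, for $x\le \ell(p)$, the ancestor of $p$ in layer $x$ has a run on $u$ exactly when $x\le\ell(p\cdot u)$, and this run ends in the ancestor of $p\cdot u$ in layer $x$. This gives (1). Since $p$ and $r$ have the same ancestors in layers up to $\ell(p)$, it also gives (2). Taking $x=1$ and using Fact 2.3 gives (3). ∎

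We say that a pair of finite words $(y,z)$ *leads $p$ to $r$* if
$$p\cdot y=p\cdot z\preceq r .$$
Later, $y$ will be a path of an even graph and $z$ a path of an odd graph.

**Lemma 3.2.** *Suppose that $(y,z)$ leads $p$ to $q$. Then $L_q=y^{-1}L_p=z^{-1}L_p$. If moreover $(y',z')$ leads $q$ to $r$, then $(yy',zz')$ leads $p$ to $r$.*

*Proof.* Let $p'=p\cdot y=p\cdot z$. As $p'\preceq q$, we have $L_q=L_{p'}$, and the first claim follows from Lemma 3.1(3). By Lemma 3.1(2), the nodes $p'\cdot y'$ and $p'\cdot z'$ are ancestors of $q\cdot y'=q\cdot z'$ in the same layer. Hence they are equal, and $r$ is below them. ∎

### 3.2 Splicing forever

**Lemma 3.3.** *Let $C$ be a non-empty set of leaves. Suppose that each $q\in C$ has non-empty words $y_q,z_q$ such that $q\cdot y_q=q\cdot z_q$, and that all leaves below this node belong to $C$. Let $Y=\{y_q\mid q\in C\}$ and $Z=\{z_q\mid q\in C\}$. Then there is $q\in C$ such that $Y^\omega\not\subseteq L_q$ or $Z^\omega\cap L_q\neq\emptyset$.*

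*Proof.* Draw an edge $q\to r$ whenever $r$ is a leaf below $q\cdot y_q$. Replacing $C$ by a bottom strongly connected component preserves the hypothesis, so we assume that $C$ is strongly connected.

Choose $q^*\in C$ such that $p=q^*\cdot y_{q^*}$ has the least possible layer, and call this layer $x$. All leaves below $p$ are in $C$. Assume first that $x$ is odd.

*Returning to $p$.* Let $r$ be a leaf below $p$. Take a path $r=r_0\to\dots\to r_e=q^*$ in $C$, and put $u_r=y_{r_0}\cdots y_{r_e}\in Y^+$.

By induction on $i$, Lemma 3.1 shows that $r\cdot(y_{r_0}\cdots y_{r_i})$ is an ancestor of $r_i\cdot y_{r_i}$ and lies in a layer at least $x$. For $i=e$ this yields $r\cdot u_r=p$. Applying Lemma 3.1(2) once more,
$$p'\cdot u_r=p\qquad\text{whenever } p\preceq p'\preceq r. \tag{1}$$

*Killing the next layer.* Let $p_1,\dots,p_f$ be the children of $p$; there may be none. We construct words $v_0,\dots,v_f\in Y^+$ with $p\cdot v_i=p$.

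Let $v_0=u_r$ for any leaf $r$ below $p$. Given $v_{i-1}$, the node $p_i\cdot v_{i-1}$ is below $p\cdot v_{i-1}=p$. Choose a leaf $r$ below $p_i\cdot v_{i-1}$ and set $v_i=v_{i-1}u_r$. By (1), we have $p_i\cdot v_i=p$ and $p\cdot v_i=p$.

Let $v=v_f$. Each appended word fixes $p$, so $p\cdot v=p$ and $p_i\cdot v=p$ for all $i$. Thus $v$ loops on $p$ in $\mathcal T_x$, and has no run in $\mathcal T_{x+1}$ from any child of $p$.

*Conclusion.* The word $v^\omega$ has a run from $p$ in $\mathcal T_x$. Consider a run in $\mathcal T_{x+1}$ that starts at a child of some node of this run. If it survives to the end of the current copy of $v$, it is then at a child of $p$, so it dies during the next copy. Hence $p$ strongly rejects $v^\omega\in Y^\omega$, and $v^\omega\notin L_q$ for any leaf $q$ below $p$.

If $x$ is even, we repeat the argument with the words $z_q$. These define the same edges and the same nodes. We obtain a word of $Z^\omega$ that $p$ strongly accepts. ∎

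## 4 Hard pairs of graphs

We now construct an even graph and an odd graph on which $\mathcal A$ either makes a mistake or reaches many leaves. Fix integers $c,h\ge1$ and $m\ge2$, and let $D=2c(h+1)$. The vertices and their priorities will depend only on these parameters. The edges will depend on $\mathcal A$.

### 4.1 Blocks

We define *blocks* of levels $0,\dots,c$. Each block has a distinguished vertex, its *hub*, of priority $D$.

A block of level $0$ consists of its hub alone. For $j\ge1$, put $\beta_j=2(c-j)(h+1)$. A block of level $j$ consists of its hub $s$ and, for each $b\in[m]$, the following pairwise disjoint parts:

- a block $B_b$ of level $j-1$;
- vertices $a_{b,0},\dots,a_{b,h}$, where $a_{b,i}$ has the odd priority $\beta_j+2i+1$;
- vertices $e_{b,1},\dots,e_{b,h}$, where $e_{b,t}$ has the even priority $\beta_j+2t$.

All priorities lie in $[D]$. Those of $a_{b,i}$ and $e_{b,t}$ are smaller than that of $s$ and than all priorities in $B_b$. Moreover,
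$$\pi(a_{b,i})<\pi(e_{b,t})\iff i<t. \tag{2}$$

Let $n_j$ be the size of a block of level $j$. Then $n_j=1+m(n_{j-1}+2h+1)$. Since $m\geq 2$, this gives $n_j+4(h+1)\le m\,(n_{j-1}+4(h+1))$, and therefore
$$n_c\le 5(h+1)m^c. \tag{3}$$

### 4.2 Gadgets

A *gadget* on a block is a triple $\Gamma=(G,H,X)$ consisting of two graphs on the block and a set $X$ of *exits*. It is built as follows.

At level $0$, both graphs have no edges and $X$ consists of the hub.

At level $j\ge1$, we take a gadget $\Gamma_b=(G_b,H_b,X_b)$ on each $B_b$, and give each $b\in[m]$ a *role* in $\{\mathsf{exit}\}\cup[h]$. The graph $G$ contains every $G_b$, and $H$ contains every $H_b$. Both have an edge from each $a_{b,i}$ to the hub of $B_b$. The remaining edges depend on the roles.

- **Role $\mathsf{exit}$.** Both graphs have the edges $s\to a_{b,i}$ for all $i$.
- **Role $t\in[h]$.** Both graphs have an edge from each vertex of $X_b$ to $e_{b,t}$, and the edge $e_{b,t}\to s$. The graph $G$ has the edges $s\to a_{b,i}$ for $i\ge t$. The graph $H$ has the edges $s\to a_{b,i}$ for $i<t$.

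Finally, $X$ is the union of the sets $X_b$ over all $b$ with role $\mathsf{exit}$.

**Lemma 4.1.** *In every gadget, $G$ is even and $H$ is odd.*

*Proof.* We argue by induction on the level. A cycle avoiding $s$ lies inside one $B_b$, and the induction hypothesis applies. A cycle through $s$ is a concatenation of loops $s\,a_{b,i}\,u\,e_{b,t}$, where $t$ is the role of $b$ and $u$ stays in $B_b$. By (2), the least priority of such a loop is that of $e_{b,t}$ in $G$, and that of $a_{b,i}$ in $H$. ∎

Intuitively, an automaton that forgets $i$ while crossing $B_b$ cannot tell the even loops from the odd ones. It could afford to forget $i$ if it knew that $b$ has role $\mathsf{exit}$, and one bit would suffice if it knew $t$. We will take $m$ so large that no state can know the roles of all the $b$.

### 4.3 Choosing the roles

Assume that the alphabet of $\mathcal A$ contains the vertices under consideration. A *traversal* of $\Gamma=(G,H,X)$ is a pair $(y,z)$, where $y$ is a path of $G$ and $z$ is a path of $H$, each going from the hub to a vertex of $X$. For a leaf $q$, let
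$$R_\Gamma(q)=\{\,r \text{ a leaf}\mid \text{some traversal of }\Gamma\text{ leads } q\text{ to } r\,\}.$$

We say that $\Gamma$ *refutes* $q$ if some infinite path of $G$ from the hub is outside $L_q$, or some infinite path of $H$ from the hub is in $L_q$. Put $\lambda=h/(2k)$.

**Proposition 4.2.** *Suppose that $N\le2^{m/2}$. Every block of level $j$ carries a gadget $\Gamma$ such that, for every leaf $q$, either $\Gamma$ refutes $q$ or $|R_\Gamma(q)|\ge\lambda^j$.*

*Proof.* At level $0$, the only traversal is $(s,s)$. It leads $q$ to every leaf below $q\cdot s$, and there is at least one.

Let $j\ge1$. By induction, fix gadgets $\Gamma_b$ with the stated property on the sub-blocks. We write $R_b$ for $R_{\Gamma_b}$. It remains to choose the roles.

For each leaf $q$, each $b\in[m]$ and each $0\le i\le h$, fix a leaf $q_{b,i}$ below $q\cdot(s\,a_{b,i})$. We use two notions, neither of which depends on the roles at level $j$.

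- The index $b$ is *open for $q$* if $\Gamma_b$ refutes some $q_{b,i}$, or if $\bigl|\bigcup_i R_b(q_{b,i})\bigr|\ge\lambda^j$.
- A number $t\in[h]$ is a *splice for $(q,b)$* if there are indices $i\ge t>i'$ and a traversal $(y,z)$ of $\Gamma_b$ with
$$q\cdot(s\,a_{b,i}\,y)=q\cdot(s\,a_{b,i'}\,z). \tag{4}$$

**Claim 4.3.** *If $b$ is not open for $q$, then more than $h/2$ numbers in $[h]$ are splices for $(q,b)$.*

*Proof of the claim.* No $q_{b,i}$ is refuted by $\Gamma_b$, so each set $R_b(q_{b,i})$ has at least $\lambda^{j-1}$ elements. For $r\in R_b(q_{b,i})$, choose a traversal $(y_{i,r},z_{i,r})$ of $\Gamma_b$ leading $q_{b,i}$ to $r$. By Lemma 3.2, the node
$$\alpha_i(r):=q\cdot(s\,a_{b,i}\,y_{i,r})=q\cdot(s\,a_{b,i}\,z_{i,r})$$
is an ancestor of $r$.

Let $I\subseteq[h]$ be the set of numbers that are not splices. Take $i>i'$ in $I$, and a leaf $r$ in both $R_b(q_{b,i})$ and $R_b(q_{b,i'})$. If $\alpha_i(r)=\alpha_{i'}(r)$, then the traversal $(y_{i,r},z_{i',r})$ shows that $t=i$ is a splice, contrary to $i\in I$. So these two ancestors of $r$ are different.

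A leaf has at most $k$ ancestors, and hence belongs to at most $k$ of the sets $R_b(q_{b,i})$ with $i\in I$. Since $b$ is not open,
$$\frac{|I|\,\lambda^{j-1}}{k}\;\le\;\Bigl|\bigcup_i R_b(q_{b,i})\Bigr|\;<\;\lambda^j=\frac{h\,\lambda^{j-1}}{2k}.$$
Thus $|I|<h/2$. ◁

Given a choice of roles, say that $b$ *serves* $q$ if one of the following holds:

- $b$ has role $\mathsf{exit}$ and is open for $q$;
- the role of $b$ is a splice for $(q,b)$.

**Claim 4.4.** *There is a choice of roles for which every leaf is served by some $b$.*

*Proof of the claim.* Choose the roles independently, taking $\mathsf{exit}$ with probability $1/3$ and each $t\in[h]$ with probability $2/(3h)$. Fix $q$. Each $b$ serves $q$ with probability at least $1/3$. This is immediate if $b$ is open for $q$, and follows from Claim 4.3 otherwise.

These events are independent for different $b$. So the probability that some leaf is not served is at most $N(2/3)^m\le(2\sqrt2/3)^m<1$. ◁

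Fix such roles, and let $\Gamma=(G,H,X)$ be the resulting gadget. Call a leaf $q$ *good* if $\Gamma$ refutes it or $|R_\Gamma(q)|\ge\lambda^j$. We must show that all leaves are good. Call a leaf *final* if it is served by some $b$ with role $\mathsf{exit}$.

*Final leaves are good.* Let $b$ have role $\mathsf{exit}$ and be open for $q$. For every $i$, the word $s\,a_{b,i}$ is a path of both $G$ and $H$, and both graphs continue it into the hub of $B_b$. The pair $(s\,a_{b,i},\,s\,a_{b,i})$ leads $q$ to $q_{b,i}$.

By Lemma 3.2, if $\Gamma_b$ refutes $q_{b,i}$, then $\Gamma$ refutes $q$. By the same lemma and $X_b\subseteq X$, we have $R_b(q_{b,i})\subseteq R_\Gamma(q)$ for all $i$. As $b$ is open for $q$, the leaf $q$ is good.

*Other leaves have a pair of loops.* Let $q$ be a leaf that is not final. It is served by some $b$ whose role $t$ is a splice for $(q,b)$. With $i,i',y,z$ as in (4), put
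$$y_q=s\,a_{b,i}\,y\,e_{b,t},\qquad z_q=s\,a_{b,i'}\,z\,e_{b,t}.$$
Then $q\cdot y_q=q\cdot z_q$. Since $i\ge t>i'$, the word $y_q$ is a loop at $s$ in $G$, and $z_q$ is a loop at $s$ in $H$.

Draw an edge $q\to r$ for each leaf $r$ below $q\cdot y_q$. If $q\to r$ and $r$ is good, then $q$ is good. Indeed, $(y_q,z_q)$ leads $q$ to $r$. By Lemma 3.2, a refutation of $r$ extends to a refutation of $q$, and $R_\Gamma(r)\subseteq R_\Gamma(q)$.

*All leaves are good.* Suppose that the set $C$ of leaves that are not good is non-empty. No leaf of $C$ is final, and we have just shown that edges from $C$ stay in $C$. So Lemma 3.3 applies to $C$ and the words $y_q,z_q$.

Every word of $Y^\omega$ is an infinite path of $G$ from $s$, and every word of $Z^\omega$ is an infinite path of $H$ from $s$. The lemma therefore gives a leaf of $C$ that $\Gamma$ refutes. This leaf is good, a contradiction. ∎

## 5 The lower bound

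We now fix the parameters and derive the results announced in the introduction.

**Theorem 5.1.** *Let $n\ge128$ and $1\le d\le n/3$, and put*
$$c=\left\lfloor\frac{\log(n/3d)}{3\log\log n}\right\rfloor .$$
*There is $\pi\colon[n]\to[d]$ such that every consistent layered separator for $\pi$ with $k$ layers has at least*
$$M=\left(\frac{d}{k\log n}\right)^{c}$$
*leaves.*

*Moreover, for every deterministic parity separator for $\pi$ with priorities in $[k]$ and at most $n^{\log n}$ states, there is an even graph whose paths from one vertex lead the automaton to at least $M$ different states.*

*Proof.* If $c=0$ or $d\le\log n$, then $M\le1$ and there is nothing to prove. Otherwise, let
$$m=2\lceil\log^2n\rceil,\qquad h=\lfloor d/(2c)\rfloor-1 .$$

Since $n\ge128$, we have $m\le\log^3n$ and $8c\le\log n$. In particular $d/(2c)\ge4$, so $h\ge d/(2c)-2\ge d/(4c)\geq 2$. Consequently
$$\lambda=\frac h{2k}\ge\frac d{8ck}\ge\frac d{k\log n}.$$

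A block of level $c$ uses priorities up to $D=2c(h+1)\le d$. The choice of $c$ gives $m^c\le n/(3d)$. By (3), the block has at most $5(h+1)m^c\le 3d\cdot n/(3d)=n$ vertices. Add vertices of priority $D$ until there are exactly $n$. This defines $\pi$, independently of $k$.

Let $\mathcal A$ be a consistent layered separator for $\pi$ with $N$ leaves. We have $2^{m/2}\ge n^{\log n}\ge M$, so we may assume $N\le2^{m/2}$. Take the gadget $\Gamma=(G,H,X)$ given by Proposition 4.2, and a leaf $q$ below $q_{\rm init}$.

Since $L_q=L(\mathcal A)$ separates for $\pi$, Lemma 4.1 shows that $\Gamma$ does not refute $q$. Hence
$$N\ge|R_\Gamma(q)|\ge\lambda^c\ge M.$$

For the last statement, view the deterministic automaton as in Example 2.4. The only leaf below $q\cdot y$ is then the state reached on $y$. So every element of $R_\Gamma(q)$ is reached on a path of $G$ from the hub. ∎

All dead ends of $G$ have even priority. Adding a self-loop to each of them keeps $G$ even and makes it a game graph.

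*Proof of Theorem 1.1.* For large $n$, apply Theorem 5.1 with $d=\lfloor n^{1-\varepsilon/2}\rfloor$. Then $c=(\varepsilon/6-o(1))\log n/\log\log n$. For $k\le n^{1-\varepsilon}$, we have $d/(k\log n)\ge n^{\varepsilon/2-o(1)}$. ∎

**Corollary 5.2.** *Separators for parity games with $n$ vertices need $n^{\Omega(\log n/\log\log n)}$ states if they belong to any of the following classes:*

1. *deterministic safety or reachability automata;*
2. *deterministic parity automata with at most $n^{1-\varepsilon}$ priorities, for a fixed $\varepsilon>0$;*
3. *history-deterministic coBüchi automata;*
4. *history-deterministic Büchi automata.*

*Proof.* Items 1 and 2 follow from Theorem 1.1 and Example 2.4.

A history-deterministic coBüchi automaton with $N$ states has an equivalent one with at most $N$ states that is semantically deterministic, safe deterministic and $1$-saturated [13, 1]. The latter is represented by a consistent layered automaton with two layers and at most $N$ leaves [6, Section 3.2]. This proves item 3.

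A history-deterministic Büchi automaton with $N$ states has an equivalent deterministic Büchi automaton with $O(N^2)$ states [13]. So item 4 follows from item 2. ∎

## 6 Conclusions

We have shown that deterministic safety separators for parity games have superpolynomial size, assuming only the property that makes the product construction correct. Allowing a parity condition with up to $n^{1-\varepsilon}$ priorities does not change this, and neither does the branching available to layered automata. These are limits of the separation method, and they imply no lower bound on the complexity of parity games themselves.

Our bound is not known to be tight. For safety separators and $4\log n\le d\le\sqrt n$, the least size now lies between $n^{\Omega(\log(d/\log n)/\log\log n)}$ and $n^{O(\log(d/\log n))}$. The loss comes from Claim 4.4, which uses about $\log N$ sub-blocks at each level. We expect that it can be avoided.

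**Conjecture 6.1.** *Deterministic safety separators for parity games with $n$ vertices need $n^{\Omega(\log n)}$ states.*

**Further questions.** Our proof does not treat arbitrary history-deterministic alternating automata. Casares, Löding and Walukiewicz conjecture that these are never smaller than layered automata [6]. It also does not treat automata that compose correctly only with small games, where the choices in the automaton may be resolved using knowledge of the game. A lower bound in that setting would need an argument other than our union bound over states.
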